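# Entropy Estimate for Degenerate SDEs with Different Transport Terms, with Applications to Nonlinear Kinetic Fokker–Planck Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the relative entropy between two degenerate diffusions whose coefficients may all differ, including the transport term, that is, the drift of the components without noise. The powers of time are optimal, and in the kinetic case the coefficients need only be Lipschitz. As an application, we prove the entropy-cost inequality for stochastic Hamiltonian systems with a distribution dependent transport term. In the kinetic case we find the sharp spatial regularity of this dependence: a square Dini condition at the Hölder exponent $1/3$.

## 1 Introduction

The stability of a diffusion under a perturbation of its coefficients can be measured in relative entropy. For elliptic equations, such estimates are due to Bogachev, Röckner and Shaposhnikov [BRS], and to Ren and Wang [RW], whose bi-coupling method allows singular initial laws. Qian, Ren and Wang [QRW] extended them to stochastic Hamiltonian systems. Their two equations may have different noises and different drifts in the noisy component, but they share the same transport term. The purpose of this paper is to remove this restriction.

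We write $\mu(f)=\int f\,d\mu$, and $\mathbb W_2$ for the quadratic Wasserstein distance on $\mathscr P_2$. Recall that
$$\operatorname{Ent}(\mu|\nu)=\sup\{\mu(\log f)-\log\nu(f):\ f\in C_b^\infty,\ \inf f>0\}.\tag{1.1}$$
In particular, the entropy is jointly convex and weakly lower semicontinuous.

The basic example is the kinetic McKean–Vlasov equation for a velocity $X^{(1)}$ and a position $X^{(2)}$ in $\mathbb R^d$:
$$dX^{(1)}_t=F_1(X_t,\mathscr L_{X_t})\,dt+\sigma(X_t,\mathscr L_{X_t})\,dW_t,\qquad dX^{(2)}_t=F_2(X_t,\mathscr L_{X_t})\,dt.\tag{1.2}$$
Its law $P_t^*\mu$, started from $\mu$, solves a nonlinear kinetic Fokker–Planck equation. Convergence in $\mathbb W_2$ yields convergence in entropy as soon as one has the entropy-cost inequality
$$\operatorname{Ent}(P_t^*\mu|P_t^*\nu)\le Ct^{-\kappa}\,\mathbb W_2(\mu,\nu)^2,\qquad t\in(0,1].\tag{1.3}$$

Without distribution dependence, (1.3) goes back to [GW, WZ]; see [ACZ, HN] for recent work on the Langevin diffusion. For $\sigma=\sigma(t,\mu)$ and a linear transport term of Kalman index $k$, where $k=0$ is the kinetic case, Huang and Wang [HW] obtained $\kappa=4k+3$. Theorem 4.1 of [QRW] admits a bounded nonlinear perturbation of the transport term, with $\kappa=(4k+2)(4k+3)$. For the stability of densities under perturbations of the noisy component, see [K].

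These proofs of (1.3) need a transport term free of the law, since a change of measure acts only in the directions of the noise. Equation (4.1) of [QRW] does display a law dependent transport term, but the proof there compares equations with a common one. We shall see that a further hypothesis is unavoidable.

To illustrate the results, let the coefficients of (1.2) be Lipschitz in $(x,\mu)$. Let $\sigma=\sigma(\mu)$ be bounded and uniformly elliptic, and let $F_2$ be strongly monotone in the velocity. Suppose that for $|x-y|\le1$,
$$|F_2(x,\mu)-F_2(x,\nu)-F_2(y,\mu)+F_2(y,\nu)|\le\psi(|x-y|)\,\mathbb W_2(\mu,\nu),$$
where $\psi$ is increasing. Theorems 4.1 and 4.2 give the following.

- If $\int_0^1\psi(r)^2r^{-5/3}dr<\infty$, then (1.3) holds with $\kappa=3$, and no smaller $\kappa$ is possible.
- For every concave modulus $\psi$ for which the integral diverges, there is such a system, with bounded second derivatives in $x$, for which (1.3) fails at $t=1$ for every $C$.

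Thus Lipschitz dependence on the law is not enough. A Hölder exponent above $1/3$ suffices, and $1/3$ itself does not.

The main result, Theorem 3.1, treats nonlinear chains of any length $n$ with multiplicative noise. For $n\ge3$ we assume Lipschitz first derivatives, as [QRW] does. We do not claim that our Hölder exponents are optimal beyond the second block. The same exponents occur in the weak uniqueness theory of Chaudru de Raynal and Menozzi [CM].

Section 2 reduces entropy estimates to a derivative estimate along an interpolation and a rough a priori bound. Section 3 verifies both for Hamiltonian systems, and Section 4 treats the distribution dependent model.

## 2 A criterion for entropy estimates

Let $(\rho^\theta)_{\theta\in[0,1]}$ be probability measures on $\mathbb R^N$, and let $\varepsilon>0$, $c\ge1$. We consider two assumptions.

**(A1)** For $f\in C_b^\infty$, the map $\theta\mapsto\rho^\theta(f)$ is differentiable and $|\partial_\theta\rho^\theta(f)|\le\varepsilon\|f\|_{L^{4/3}(\rho^\theta)}$.

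**(A2)** For every Borel set $A$ with $\rho^1(A)>0$,
$$\operatorname{Ent}\big(\rho^1(\cdot|A)\,\big|\,\rho^0\big)\le c\big(1+\varepsilon^2-\log\rho^1(A)\big).$$

Comparing entropy with Hellinger-type distances under a tail condition is classical in statistics [WS]. The following form loses no logarithm.

**Theorem 2.1.** Under (A1) and (A2), $\operatorname{Ent}(\rho^1|\rho^0)\le90c\,\varepsilon^2$.

*Proof.* If $\varepsilon\ge1$, take $A=\mathbb R^N$ in (A2). So let $\varepsilon<1$, and put $\hat\rho=\int_0^1\rho^\theta d\theta$. By (A1) and Jensen's inequality,
$$|\rho^\theta(f)-\rho^{\theta'}(f)|\le\varepsilon\|f\|_{L^{4/3}(\hat\rho)}.$$
Averaging over $\theta'$ and using duality, we get $\rho^\theta=r_\theta\hat\rho$ with $\|r_\theta-1\|_{L^4(\hat\rho)}\le\varepsilon$.

Let $R=|r_0-1|\vee|r_1-1|$ and $A=\{R>1/2\}$. On $A$ we have $r_0,r_1\le24R^4$, so $\rho^0(A)$ and $\lambda:=\rho^1(A)$ are at most $48\varepsilon^4$. Outside $A$,
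$$r_1\log(r_1/r_0)-r_1+r_0\le(r_1-r_0)^2/r_0\le8R^2.$$
Hence
$$\operatorname{Ent}(\rho^1|\rho^0)\le8\sqrt2\,\varepsilon^2+48\varepsilon^4+\int_A\log\frac{r_1}{r_0}\,d\rho^1.$$
The last integral is at most $\lambda\operatorname{Ent}(\rho^1(\cdot|A)|\rho^0)\le c\lambda(2-\log\lambda)\le4c\sqrt\lambda$. ∎

## 3 Stochastic Hamiltonian systems

### 3.1 The main result

Let $n\ge2$ and $x=(x_1,\dots,x_n)\in\mathbb R^N=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_n}$. We identify $\mathbb R^{d_1}$ with the first block and write $\nabla_i$ for the derivative in $x_i$. Consider
$$dX_s=F(s,X_s)\,ds+\sigma(s,X_s)\,dW_s,\qquad s\in[0,1],\tag{3.1}$$
where $W$ is a $d_1$-dimensional Brownian motion and the noise acts on the first block only. Such chains were studied in [DM]. The laws depend on $\sigma$ only through $a=\frac12\sigma\sigma^*$, so we take $\sigma=\sqrt{2a}$.

Let $L=\operatorname{tr}(a\nabla_1^2)+F\cdot\nabla$ be the generator, $P_{s,t}$ the semigroup, and $P_t^\nu$ the law of $X_t$ started from $\nu$. Fix $K\ge1$ and $d_i\times d_{i-1}$ matrices $B_i$ with $\|B_i\|\le K$. The coefficients are measurable and satisfy the following.

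**(B1)** $F$ and $a$ are $K$-Lipschitz in $x$, $F(\cdot,0)$ is bounded, and $K^{-1}I\le a\le KI$.

**(B2)** For $i\ge2$, $F_i$ depends only on $(s,x_{i-1},\dots,x_n)$, and $\langle(\nabla_{i-1}F_i)B_i^*v,v\rangle\ge K^{-1}|v|^2$ for all $v\in\mathbb R^{d_i}$ and a.e. $x$.

**(B3)** If $n\ge3$, then $\nabla F$ and $\nabla a$ are $K$-Lipschitz in $x$.

Put $\Lambda_t=\operatorname{diag}(t^{i-1/2}I_{d_i})$ and $\gamma_i=\frac{2i-3}{2i-1}$ for $i\ge2$. For a function $g$ on $[0,t]\times\mathbb R^N$, define
$$\omega(g,r)=\sup_{s\le t,\ |x-y|\le r}|g(s,x)-g(s,y)|,\qquad \|g\|_{(\gamma)}^2=\|g\|_\infty^2+\int_0^1\frac{\omega(g,r)^2}{r^{2\gamma+1}}\,dr.$$
In this section, $C$ depends only on $K$ and the dimensions, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$.

**Theorem 3.1.** Let $(F,a)$ and $(\bar F,\bar a)$ satisfy (B1)–(B3), and put $\beta=\bar F-F$, $\alpha=\bar a-a$. For all $t\in(0,1]$, all probability measures $\mu,\nu$ and every coupling $\pi$ of them,
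$$\operatorname{Ent}(\bar P_t^\mu|P_t^\nu)\le C\Big\{\int|\Lambda_t^{-1}(\bar x-x)|^2\pi(d\bar x,dx)+\int_0^t\|\beta_1(s)\|_\infty^2ds+\|\alpha\|_{(0)}^2+\sum_{i=2}^n\frac{\|\beta_i\|_{(\gamma_i)}^2}{t^{2i-3}}\Big\}.\tag{3.2}$$

By exact scaling, every power of $t$ in (3.2) is attained by constant perturbations of the linear chain $F_1=0$, $F_i=x_{i-1}$, $a=I$.

The transport term $Ax^{(1)}+Bx^{(2)}+b$ of [QRW] satisfies (B2) with $n=2$ when $k=0$. For minimal $k\ge1$ it does so with $n=k+2$, after an orthogonal decomposition along the ranges of $[B,\dots,A^jB]$, provided $b$ takes values in the range of $B$ up to a constant. Their monotonicity condition forces this when $B$ is injective. Other $b$ with $k\ge1$ are not covered here.

*Proof of Theorem 3.1.* By convexity, take $\mu=\delta_{\bar x}$ and $\nu=\delta_x$. Mollification in space preserves the assumptions and does not increase the right side of (3.2). By lower semicontinuity, we may therefore assume that the coefficients have bounded spatial derivatives of all orders $\ge1$. The constants will not depend on these additional bounds.

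The process $\Lambda_t^{-1}X_{ts}$ has coefficients $t\Lambda_t^{-1}F(ts,\Lambda_t\cdot)$ and $a(ts,\Lambda_t\cdot)$. By the triangular structure, they satisfy (B1)–(B3) with $K$ multiplied by a factor depending only on $n$. The difference $\beta_i$ becomes $t^{3/2-i}\beta_i(ts,\Lambda_t\cdot)$. Hence it suffices to treat $t=1$. The same scaling, applied to the usual variance bound at time $1$, gives for the $i$-th block
$$\operatorname{Var}(X^{(i)}_s|\mathscr F_r)\le C(s-r)^{2i-1},\qquad r\le s.\tag{3.3}$$

Let $\varepsilon^2\in(0,\infty)$ be the expression in braces in (3.2). Let $\rho^\theta$ be the law at time $1$ of the solution with coefficients $(F+\theta\beta,a+\theta\alpha)$ started from $x+\theta(\bar x-x)$. These coefficients satisfy (B1)–(B3). In Sections 3.3 and 3.4 we verify (A2) with $c=C$, and (A1) with $C\varepsilon$ in place of $\varepsilon$. Theorem 2.1 then finishes the proof. ∎

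### 3.2 Feedback control

Call a block matrix $M$ *admissible* if $\|M\|\le K$, $M_{ij}=0$ for $j<i-1$, and $\langle M_{i,i-1}B_i^*v,v\rangle\ge K^{-1}|v|^2$ for $i\ge2$. Averages of $\nabla F$ are admissible. The weights below follow Villani's hierarchy [V]. The feedback that blows up at the final time is in the spirit of [ATW, ACZ].

**Lemma 3.2.** There are a positive definite matrix $\Pi$ and $c_0>0$, with $c_0,\|\Pi\|,\|\Pi^{-1}\|\le C$, such that $G(\tau)=\Lambda_\tau^{-1}\Pi^{-1}\Lambda_\tau^{-1}$ satisfies
$$2\langle Gv,Mv\rangle-\langle G'v,v\rangle+\tau^{-1}\langle Gv,v\rangle\le c_0|(Gv)_1|^2+c_0\langle Gv,v\rangle\tag{3.4}$$
for all $\tau\in(0,1]$, $v\in\mathbb R^N$ and admissible $M$.

*Proof.* For large $\lambda$, let $\kappa_j=\lambda^{(2n-j)^2}$, $1\le j\le2n$. Then $\kappa_{j+1}\le\kappa_j/\lambda$, and $\kappa_j\le\lambda^{-1}\sqrt{\kappa_{j-l}\kappa_{j+l}}$ for $l=1,2$. Let $\Pi$ be block tridiagonal with
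$$\Pi_{ii}=\kappa_{2i}I,\qquad\Pi_{i,i-1}=\Pi_{i-1,i}^*=-\kappa_{2i-1}B_i.$$
It is positive definite for large $\lambda$.

Let $M^0$ be the subdiagonal part of $M$, let $R=\operatorname{diag}(iI_{d_i})$, and put $p=\Pi^{-1}\Lambda_\tau^{-1}v$. Since $\Lambda_\tau^{-1}M\Lambda_\tau-\tau^{-1}M^0$ is bounded, the left side of (3.4) is at most
$$2\tau^{-1}\langle p,(M^0+R)\Pi p\rangle+C_\lambda\langle Gv,v\rangle.$$
Put $q_i=\sqrt{\kappa_{2i-1}}\,|p_i|$ and expand the first inner product. For each $i\ge2$ it contains the term
$$-\kappa_{2i-1}\langle M_{i,i-1}B_i^*p_i,p_i\rangle\le-q_i^2/K.$$
Every other term is bounded by $C$ times one of
$$\kappa_{2i-2}|p_i||p_{i-1}|,\quad\kappa_{2i-3}|p_i||p_{i-2}|,\quad\kappa_{2i}|p_i|^2,\quad\kappa_{2i-1}|p_i||p_{i-1}|.$$
Each of these is at most $\lambda^{-1}\sum_jq_j^2$. So for large $\lambda$ the inner product is at most $q_1^2=\kappa_1\tau|(Gv)_1|^2$. ∎

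**Lemma 3.3.** Let $0\le r<t\le1$ and $\tau=t-s$. Suppose that on $[r,t)$,
$$dD_s=(M_sD_s+b_s-u_s)\,ds+(\Theta_s+\zeta_s)\,dW_s,\qquad u_s=c_0(G(\tau)D_s)_1.$$
Here all processes are adapted, $M_s$ is admissible, $\Theta_s$ and $\zeta_s$ are $d_1\times d_1$ matrices, and $\|\Theta_s\|\le C|D_s|$. Put
$$\mathcal I=|\Lambda_{t-r}^{-1}D_r|^2+\int_r^t\Big(\sum_{i=1}^n\tau^{2-2i}|b_s^{(i)}|^2+\tau^{-1}\|\zeta_s\|^2\Big)ds.\tag{3.5}$$
Then for $p\ge1$,
$$\Big\|\sup_s\tau^{-1}|D_s|^2+\int_r^t|u_s|^2ds\Big\|_p\le C_p\|\mathcal I\|_p.$$

*Proof.* Let $V_s=\langle G(\tau)D_s,D_s\rangle$, and let $q_s$ be the integrand in (3.5). We have $|D_s|^2\le C\tau V_s$, $\|G_{11}\|\le C/\tau$, and $2\langle GD,b\rangle\le V/\tau+Cq$. Itô's formula and (3.4) give
$$dV_s+c_0^{-1}|u_s|^2ds\le C(V_s+q_s)\,ds+d\mathcal M_s,\qquad d\langle\mathcal M\rangle_s\le CV_s(V_s+q_s)\,ds,$$
where $\mathcal M$ is a local martingale. After localization, the Burkholder–Davis–Gundy inequality yields
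$$\|\sup|\mathcal M|\|_p\le\tfrac12\|\sup V\|_p+C_p\Big\|\int V\,ds+\mathcal I\Big\|_p.$$
Gronwall's lemma concludes. ∎

For $f\in C_b^\infty$, the function $\phi_s=P_{s,t}f$ belongs to $C_b^\infty$ and solves $(\partial_s+L)\phi=0$. Hence for $v\in\mathbb R^N$,
$$(\partial_s+L)\partial_v\phi=-\langle\partial_vF,\nabla\phi\rangle-\operatorname{tr}(\partial_va\,\nabla_1^2\phi).\tag{3.6}$$

**Lemma 3.4.** Let $X$ solve (3.1) with $X_r=x$. Let $b,\zeta$ be adapted, and define $\mathcal I$ by (3.5) with $D_r=v\in\mathbb R^N$. Then
$$\Big|\partial_v\phi_r(x)+\mathbb E\int_r^t\big\{\langle b_s,\nabla\phi_s\rangle+\operatorname{tr}(\zeta_s\nabla_1^2\phi_s)\big\}(X_s)\,ds\Big|\le C\|\mathcal I\|_2^{1/2}\|f(X_t)\|_{4/3}.$$

*Proof.* Solve the linear equation of Lemma 3.3 with $D_r=v$, $M=\nabla F(X)$, $\Theta=\partial_D\sigma(X)$, and $\zeta\sigma^{-1}$ in place of $\zeta$. By (3.6), the drift of $\langle D_s,\nabla\phi_s(X_s)\rangle$ is
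$$\langle b-u,\nabla\phi\rangle+\operatorname{tr}(\zeta\nabla_1^2\phi).$$
Since $D_s\to0$ in $L^2$ as $s\to t$, the expression to be estimated equals
$$\mathbb E\int_r^t\langle u_s,\nabla_1\phi_s(X_s)\rangle\,ds=\mathbb E\Big[f(X_t)\int_r^t\langle\sigma^{-1}u_s,dW_s\rangle\Big].$$
Apply Hölder's inequality, the Burkholder–Davis–Gundy inequality and Lemma 3.3. ∎

### 3.3 Verification of (A2)

A *controlled process* is a solution of
$$dX_s=(F(s,X_s)+h_s)\,ds+\sigma(s,X_s)\,dW_s,$$
with $X_0\in L^2$ and an adapted $\mathbb R^{d_1}$-valued $h$ such that $\|h\|^2:=\mathbb E\int_0^1|h_s|^2ds<\infty$. We denote its laws by $m_s$.

By Girsanov's theorem in the form of [F], a solution of (3.1) from a fixed point is, under any $\mathbb Q\ll\mathbb P$ of finite entropy, a controlled process with $\|h\|^2\le C\operatorname{Ent}(\mathbb Q|\mathbb P)$.

For $m\in\mathscr P_2$, let $H(m)=\int m\log m\,dx$, with $H(m)=\infty$ if $m$ has no density. Comparison with a Gaussian gives $H(m)\ge-C-\operatorname{Var}(m)$.

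**Lemma 3.5.** A controlled process has the following properties.

1. For $t\in[\frac12,1]$, $\operatorname{Ent}(m_t|P_t^{\delta_y})\le C(\mathbb E|X_0-y|^2+\|h\|^2)$.
2. If $X_0$ is deterministic and $t\in[\frac12,1]$, then $H(m_t)\le C(1+\|h\|^2)$.
3. If $H(m_r)<\infty$, then $\nabla_1m_s=S_sm_s$ in distributions for a.e. $s\in[r,1]$, where $S$ is measurable and
$$\int_r^1m_s(|S_s|^2)\,ds\le C\big(1+H(m_r)^++\operatorname{Var}(m_r)+\|h\|^2\big).$$

The last assertion needs only (B1).

*Proof.* (1) On $[0,t)$, solve
$$dY=(F(Y)+h+u)\,ds+\sigma(Y)\,dW,\qquad Y_0=y,\qquad u=c_0\big(G(t-s)(X-Y)\big)_1.$$
Lemma 3.3, applied to $D=X-Y$, gives $Y_s\to X_t$ as $s\to t$ and $\|u\|^2\le C\mathbb E|X_0-y|^2$.

Let $\eta$ be either $0$ or $\operatorname{div}_1a$, and let $P^\eta_{s,t}$ be the semigroup of $L+\eta\cdot\nabla_1$. As in [QRW, Theorem 2.1], apply Itô's formula to $\log P^\eta_{s,t}f(Y_s)$, with $f$ as in (1.1). Writing $w=\nabla_1\log P^\eta_{s,t}f(Y_s)$, we get
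$$m_t(\log f)-\log P^\eta_{0,t}f(y)=\mathbb E\int_0^t\big\{\langle h+u-\eta,w\rangle-\langle aw,w\rangle\big\}ds\le C\big(\mathbb E|X_0-y|^2+\|h\|^2+\|\eta\|_\infty^2\big).\tag{3.7}$$
The choice $\eta=0$ proves (1).

(2) Take $\eta=\operatorname{div}_1a$, so that the generator is $\operatorname{div}_1(a\nabla_1)+F\cdot\nabla$. For $0\le f\in C_c^\infty$, the function $P^\eta_{s,t}f$ and its derivatives decay rapidly in space, and
$$\partial_s\int P^\eta_{s,t}f\,dx=\int(\operatorname{div}F)P^\eta_{s,t}f\,dx.$$
Thus $\int P^\eta_{0,t}f\,dx\le C\int f\,dx$. So the time-$t$ law $\nu$ of this diffusion, started from $N(X_0,I)$, has density at most $C$. Averaging (3.7) over $y\sim N(X_0,I)$ gives $\operatorname{Ent}(m_t|\nu)\le C(1+\|h\|^2)$, and (2) follows.

(3) We use entropy dissipation, as in [RW], with commutators of the type in [DL]. Let $k$ be the probability density proportional to $e^{-\sqrt{1+|z|^2}}$. For $\delta\le1$, put $k_\delta=\delta^{-N}k(\cdot/\delta)$ and $q_s=m_s*k_\delta$. Then $|\nabla k_\delta|\le k_\delta/\delta$, so $|\nabla\log q|\le1/\delta$. By Itô's formula,
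$$\partial_sq=-\operatorname{div}(Fq+R)+\operatorname{div}_1(a\nabla_1q+R'),$$
where
$$R(z)=\mathbb E\big[(F(X_s)-F(z))k_\delta(z-X_s)\big],$$
$$R'(z)=\mathbb E\big[(a(X_s)-a(z))\nabla_1k_\delta(z-X_s)-h_sk_\delta(z-X_s)\big].$$
By (B1) and the Cauchy–Schwarz inequality, $\int|R|\le C\delta$ and $\int|R'|^2/q\le C(1+\mathbb E|h_s|^2)$. As $\log q$ grows at most linearly and $X_s\in L^2$, we may test the equation with $\log q$:
$$\begin{aligned}\partial_sH(q_s)&=-\int q\operatorname{div}F+\int\langle R,\nabla\log q\rangle-\int\langle a\nabla_1q+R',\nabla_1\log q\rangle\\&\le C(1+\mathbb E|h_s|^2)-\frac1{2K}\int\frac{|\nabla_1q|^2}{q}.\end{aligned}$$
Moreover, $H(q_r)\le H(m_r)$ and $-H(q_1)\le C(1+\operatorname{Var}(m_r)+\|h\|^2)$. This gives the asserted bound for $q$, uniformly in $\delta$. Letting $\delta\to0$ against test vector fields and using the Riesz theorem in $L^2(m_sds)$, we obtain $S$. ∎

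**Proof of (A2).** Subtract from both processes the solution of $\dot\vartheta=F(s,\vartheta)$, $\vartheta_0=x$. We may then assume $x=0$ and $F(s,0)=0$. We claim that for every $m\in\mathscr P_2$,
$$\operatorname{Ent}(m|\rho^0)\le C\big(1+H(m)^++m(|\cdot|^2)\big).\tag{3.8}$$

Let $H(m)<\infty$. Solve $d\check X_r=-F(1-r,\check X_r)\,dr+\sqrt2\,dW_r$ with initial law $m$, and let $m_s$ be the law of $\check X_{1-s}$. By Lemma 3.5(3), $\nabla_1m_s=S_sm_s$, and $\int_0^1m_s(|S_s|^2)ds$ is bounded by the right side of (3.8). So is $m_0(|\cdot|^2)$. Furthermore,
$$\partial_sm_s=-\operatorname{div}(Fm_s)-\Delta_1m_s=L^*m_s-\operatorname{div}_1(hm_s),\qquad h=(I+a)S+\operatorname{div}_1a.$$
The superposition principle [T, Theorem 2.5] states that a weakly continuous probability solution of a Fokker–Planck equation, whose coefficients are integrable against it, is the family of marginals of a solution of the corresponding martingale problem. Hence $(m_s)$ are the laws of a controlled process with control $h(s,X_s)$. Since $m_1=m$, Lemma 3.5(1) proves (3.8).

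Now let $m=\rho^1(\cdot|A)$, and let $\bar X$ be the solution for $(\bar F,\bar a)$. Conditionally on $\{\bar X_1\in A\}$, it is a controlled process with $\|h\|^2\le-C\log\rho^1(A)$. Lemma 3.5(2) gives $H(m)\le C(1+\|h\|^2)$. Since $|\bar x|\le\varepsilon$ and $\int_0^1|\bar F(s,0)|^2ds\le\varepsilon^2$, Gronwall's lemma gives $m(|\cdot|^2)\le C(1+\varepsilon^2+\|h\|^2)$. So (3.8) implies (A2). ∎

### 3.4 Verification of (A1)

We need to integrate by parts in the directions without noise. For $n\ge3$ we do so exactly, by the Malliavin argument of [WZ, QRW]. For $n=2$ the coefficients are only Lipschitz, and we allow an error. Write $\mathbb E_r=\mathbb E[\,\cdot\,|\mathscr F_r]$.

**Lemma 3.6.** Let $X$ solve (3.1), and let $e$ be a coordinate vector in a block $i\ge2$. There is a continuous adapted process $(\xi_s)_{1/2\le s<1}$ such that, with $\delta=1-s$, for all $0\le r\le s-\delta$ and $\varphi\in C_b^\infty$,
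$$\big|\mathbb E_r\langle\nabla\varphi(X_s),e+\xi_s\rangle\big|\le C\big\{(s-r)^{1/2-i}+\delta^{-1/2}\big\}\big(\mathbb E_r|\varphi(X_s)|^{4/3}\big)^{3/4}.\tag{3.9}$$
If $n\ge3$, then $\xi=0$. If $n=2$, then $\mathbb E_r|\xi_s|^4\le C\delta^2$ and $\mathbb E_r|\xi^{(2)}_s|^4\le C\delta^4$.

*Proof.* By the Markov property, let $X_r$ be deterministic. Let $J_{u,s}$ be the Jacobian of the stochastic flow along $X$ from time $u$ to time $s$.

(a) Let $n=2$, and put $\xi_s=J_{s-\delta,s}e-e$. The moment bounds follow from the linear equation for $J$, whose second block has no martingale part. With $\varphi_u=P_{u,s}\varphi$, (3.6) gives
$$\begin{aligned}\mathbb E\langle\nabla\varphi(X_s),e+\xi_s\rangle&=\mathbb E\,\partial_e\varphi_{s-\delta}(X_{s-\delta})\\&=\partial_e\varphi_r(X_r)-\mathbb E\int_r^{s-\delta}\big\{\langle\partial_eF,\nabla\varphi_u\rangle+\operatorname{tr}(\partial_ea\,\nabla_1^2\varphi_u)\big\}(X_u)\,du.\end{aligned}$$
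Apply Lemma 3.4 on $[r,s]$. The integrand is switched off on $[s-\delta,s]$, so $\mathcal I\le(s-r)^{-3}+C/\delta$. This proves (3.9).

(b) Let $n\ge3$. By scaling, it suffices to show $|\mathbb E\,\partial_e\varphi(X_1)|\le C\|\varphi(X_1)\|_{4/3}$ for a solution on $[0,1]$. Write $J_s=J_{0,s}$.

For each coordinate vector $e_k$, take $D$ and $u$ from the proof of Lemma 3.4, with $v=e_k$ and $b=\zeta=0$. Put $h^k=\sigma^{-1}u$, and let $\mathbf D_h$ denote the Malliavin derivative along $\int_0^\cdot h_s\,ds$. The processes $\mathbf D_{h^k}X$ and $Je_k-D$ solve the same linear equation. Hence $\mathbf D_{h^k}X_1=J_1e_k$.

With $Y_k=\langle J_1^{-1}e,e_k\rangle$, we therefore have $\partial_e\varphi(X_1)=\sum_kY_k\mathbf D_{h^k}\varphi(X_1)$. Integration by parts gives
$$\mathbb E\,\partial_e\varphi(X_1)=\mathbb E\Big[\varphi(X_1)\sum_k\Big(Y_k\int_0^1\langle h^k_s,dW_s\rangle-\mathbf D_{h^k}Y_k\Big)\Big].$$
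Here $\mathbf D_hJ_1^{-1}=-J_1^{-1}(\mathbf D_hJ_1)J_1^{-1}$, and $\mathbf D_hJ_0=0$ with
$$d\mathbf D_hJ=\big\{\nabla F\,\mathbf D_hJ+\nabla^2F(\mathbf D_hX,J)+(\partial_J\sigma)h\big\}ds+\big\{\partial_{\mathbf D_hJ}\sigma+\nabla^2\sigma(\mathbf D_hX,J)\big\}dW.$$
By (B1), (B3) and Lemma 3.3, the variables $\int_0^1|h^k|^2ds$, $\sup|J^{\pm1}|$, $\sup|\mathbf D_{h^k}X|$ and $|\mathbf D_{h^k}J_1|$ have $L^p$ norms at most $C_p$ for all $p<\infty$. Hölder's inequality finishes the proof. ∎

**Proof of (A1).** Fix $\theta$. Let $X$ be the corresponding solution, $\phi_s=P_{s,1}f$ its semigroup applied to $f$, and $\tau=1-s$. Write $\rho=\rho^\theta$ and $\|f\|=\|f\|_{L^{4/3}(\rho)}$, so that $\|\phi_s(X_s)\|_{4/3}\le\|f\|$. Duhamel's formula gives
$$\partial_\theta\rho^\theta(f)=\partial_{\bar x-x}\phi_0(X_0)+\mathbb E\int_0^1\big\{\langle\beta,\nabla\phi_s\rangle+\operatorname{tr}(\alpha\nabla_1^2\phi_s)\big\}(X_s)\,ds.\tag{3.10}$$

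*(a) Splitting the perturbation.* For $i\ge2$, let $\Omega_i(\tau)=\tau^{1/2-i}\omega(\beta_i,\tau^{i-1/2})$. The substitution $r=\tau^{i-1/2}$ gives $\int_0^1\tau\Omega_i(\tau)^2d\tau\le C\varepsilon^2$. Since $\omega$ is increasing and subadditive, $\Omega_i$ varies by a bounded factor on each interval $[\tau/4,\tau]$. Hence
$$\sum_{j\ge0}4^{-j}\Omega_i(2^{-j})^2\le C\varepsilon^2,\qquad\Omega_i(\tau)\le C\varepsilon/\tau.\tag{3.11}$$

Put $\beta'_1=0$. For $s\le\frac12$, put $\alpha'=0$ and $\beta'=0$, which keeps the singularity at time $0$ out of the smooth part, as in [RW]. For $s>\frac12$, obtain $\alpha'$ and $\beta'_i$, $i\ge2$, by convolving $\alpha$ and $\beta_i$ in space with a smooth probability kernel supported in the ball of radius $\sqrt\tau$ and $\tau^{i-1/2}$, respectively. Then for $s>\frac12$,
$$\|\alpha-\alpha'\|+\sqrt\tau\,\|\nabla\alpha'\|\le C\omega(\alpha,\sqrt\tau),\qquad\tau^{1/2-i}|\beta_i-\beta_i'|+\|\nabla\beta_i'\|\le C\Omega_i(\tau).$$
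Apply Lemma 3.4 with $v=\bar x-x$, $b=\beta-\beta'$ and $\zeta=\alpha-\alpha'$. Here $\mathcal I\le C\varepsilon^2$, so these parts of (3.10) contribute at most $C\varepsilon\|f\|$. It remains to treat $\alpha'$ and $\beta'$.

*(b) The term $\alpha'$.* First let $\inf f>0$ and $\rho(f)=1$. Put $w=\nabla_1\log\phi$ and $\mathbb Q=f(X_1)\mathbb P$. Under $\mathbb Q$, $X$ is a controlled process with control $2aw$ and laws $m_s=\phi_s\mathscr L_{X_s}$. Moreover,
$$\int_0^1m_s(\langle aw,w\rangle)\,ds=\rho(f\log f).$$
By Lemma 3.5(2) and (3), $\int_{1/2}^1m_s(|S_s|^2)ds\le C(1+\rho(f\log f))$. Since $\nabla_1^2\phi=\phi(\nabla_1w+w\otimes w)$, integration by parts gives
$$\mathbb E\int_{1/2}^1\operatorname{tr}(\alpha'\nabla_1^2\phi_s)(X_s)\,ds=\int_{1/2}^1m_s\big(\langle\alpha'w,w\rangle-\langle\operatorname{div}_1\alpha'+\alpha'S,w\rangle\big)\,ds.$$
We have $\|\alpha'\|_\infty\le\varepsilon$ and $\int\|\nabla\alpha'(s)\|_\infty^2ds\le C\varepsilon^2$. So this is at most $C\varepsilon(1+\rho(f\log f))$ in absolute value. Jensen's inequality gives $\rho(f\log f)\le4\log\|f\|$, so the bound is $C\varepsilon\|f\|$.

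Homogeneity removes the normalization. For general $f$, write $f=f_\delta-(f_\delta-f)$ with $f_\delta=\sqrt{f^2+\delta}+\delta$, and let $\delta\to0$.

*(c) The term $\beta'$.* Fix a coordinate vector $e$ in a block $i\ge2$, and put $g=\langle\beta',e\rangle$ and $\Omega=\Omega_i$. At the point $(s,X_s)$,
$$g\,\partial_e\phi=\langle\nabla(g\phi),e+\xi_s\rangle-\phi\langle\nabla g,\xi_s\rangle-\langle g\xi_s,\nabla\phi\rangle-\phi\,\partial_eg.$$
Take expectations and integrate over $s\in(\frac12,1)$.

By (3.9) with $r=0$, the first term has expectation at most $C\varepsilon\tau^{-1/2}\|f\|$ in absolute value. So has the second, by (3.11) and $\|\xi_s\|_4\le C\sqrt\tau$. Both bounds are integrable in $s$.

The third term vanishes if $n\ge3$. If $n=2$, Lemma 3.4 with $b=g\xi$ bounds its integral by $C\varepsilon\|f\|$, because
$$\|\mathcal I\|_2\le\varepsilon^2\int_{1/2}^1\big(\|\xi_s\|_4^2+\tau^{-2}\|\xi_s^{(2)}\|_4^2\big)ds\le C\varepsilon^2.$$

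The fourth term gives $-\mathbb E[f(X_1)\mathcal N]$, where
$$\mathcal N=\int_0^1\partial_eg(s,X_s)\,ds.$$
This variable is bounded, since $\beta$ is Lipschitz. It remains to prove $\|\mathcal N\|_4\le C\varepsilon$.

*(d) Estimate of $\mathcal N$.* Let $r\le s-\tau$ and $\ell=(s-r)^{i-1/2}$. Let $z^\circ$ be $z$ with its $i$-th block replaced by $\mathbb E_rX_s^{(i)}$, and put $\varphi(z)=g(s,z)-g(s,z^\circ)$. Then $\partial_e\varphi=\partial_eg$ and $|\nabla\varphi|\le C\varepsilon/\tau$. By subadditivity,
$$|\varphi(X_s)|\le\big(1+\ell^{-1}|X_s^{(i)}-\mathbb E_rX_s^{(i)}|\big)\,\omega(\beta_i,\ell).$$
So (3.3), (3.9) and $\omega(\beta_i,\ell)\le2\varepsilon$ imply
$$|\mathbb E_r\,\partial_eg(s,X_s)|\le C\big\{\Omega(s-r)+\varepsilon\tau^{-1/2}\big\}.\tag{3.12}$$

We now decompose $\mathcal N$ into martingale differences, much as in stochastic sewing [L]. Let $t_j=1-2^{-j}$ and $\mathcal N_j=\int_{t_j}^1\partial_eg(s,X_s)\,ds$. On $[t_j,t_{j+2}]$, use $|\partial_eg|\le C\Omega(\tau)$. On $[t_{j+2},1]$, use (3.12) with $r=t_{j+1}$. In both cases the argument of $\Omega$ lies in $[2^{-j-2},2^{-j}]$, so
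$$|\mathbb E_{t_{j+1}}\mathcal N_j|\le\lambda_j:=C\big\{2^{-j}\Omega(2^{-j})+\varepsilon2^{-j/2}\big\}.$$
Consequently $|\mathbb E\mathcal N|\le\lambda_0$, and
$$|\mathbb E_{t_{j+1}}\mathcal N-\mathbb E_{t_j}\mathcal N|=|\mathbb E_{t_{j+1}}\mathcal N_j-\mathbb E_{t_j}\mathcal N_j|\le2\lambda_j.$$
Since $\mathbb E_{t_j}\mathcal N\to\mathcal N$, Burkholder's inequality and (3.11) give $\|\mathcal N\|_4\le C(\sum_j\lambda_j^2)^{1/2}\le C\varepsilon$. This proves (A1). ∎

## 4 Distribution dependent stochastic Hamiltonian systems

Consider
$$dX_t=F(t,X_t,\mathscr L_{X_t})\,dt+\sqrt{2a(t,X_t,\mathscr L_{X_t})}\,dW_t,\tag{4.1}$$
with measurable coefficients and noise in the first block. Put $\gamma_1=0$. We make the following assumption.

**(C)** For every $\mu\in\mathscr P_2$, the pair $F^\mu=F(\cdot,\cdot,\mu)$, $a^\mu=a(\cdot,\cdot,\mu)$ satisfies (B1)–(B3), with the same $K$ and $B_i$. For all $\mu,\nu\in\mathscr P_2$, $r\le1$ and $i\ge2$,
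$$\|F^\mu-F^\nu\|_\infty+\|a^\mu-a^\nu\|_\infty\le K\mathbb W_2(\mu,\nu),$$
$$\omega(a^\mu-a^\nu,r)\le\psi_1(r)\mathbb W_2(\mu,\nu),\qquad\omega(F_i^\mu-F_i^\nu,r)\le\psi_i(r)\mathbb W_2(\mu,\nu),$$
where the functions $\psi_i$ satisfy
$$\int_0^1\psi_i(r)^2r^{-2\gamma_i-1}dr<\infty,\qquad1\le i\le n.\tag{4.2}$$

The coefficients are Lipschitz in $(x,\mu)$. So (4.1) is well-posed in $\mathscr P_2$, and $\mathbb W_2(P_t^*\mu,P_t^*\nu)\le C\mathbb W_2(\mu,\nu)$ for $t\le1$.

**Theorem 4.1.** Assume (C).

1. There is $C>0$ such that for all $t\in(0,1]$ and $\mu,\nu\in\mathscr P_2$,
$$\operatorname{Ent}(P_t^*\mu|P_t^*\nu)\le Ct^{-(2n-1)}\mathbb W_2(\mu,\nu)^2.$$
2. There is $c>0$ such that for all small $t$, some Dirac measures $\mu\ne\nu$ satisfy the reverse inequality with $c$ in place of $C$.
3. If the coefficients do not depend on $t$ and $\bar\mu\in\mathscr P_2$ is invariant, then $\operatorname{Ent}(P_t^*\mu|\bar\mu)\le C\mathbb W_2(P_{t-1}^*\mu,\bar\mu)^2$ for $t\ge1$. In particular, exponential ergodicity in $\mathbb W_2$ implies exponential ergodicity in entropy.

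For the systems of [QRW] described after Theorem 3.1, the exponent is $2k+3$.

*Proof.* For (1), apply Theorem 3.1 to the coefficients frozen along $P_s^*\mu$ and $P_s^*\nu$. Assertion (3) follows from (1) at time $1$.

For (2), let $e$ be a unit vector in the last block. Let $X$ and $Y$ solve (4.1) from $0$ and $\eta e$, with the same Brownian motion. Then $\mathbb E|X_s-Y_s|^2\le C\eta^2$. The last block has no noise, so
$$\mathbb E\langle Y_t-X_t,e\rangle\ge(1-Ct)\eta\ge\eta/2$$
for small $t$. By (3.3), the variances of $\langle X_t,e\rangle$ and $\langle Y_t,e\rangle$ are at most $Ct^{2n-1}$.

Take $\eta=\lambda t^{n-1/2}$ with a large constant $\lambda$. By Chebyshev's inequality, some half-space has probability at least $3/4$ under one law and at most $1/4$ under the other. Pinsker's inequality shows that the entropy is at least $\frac12=\frac1{2\lambda^2}t^{1-2n}\eta^2$. ∎

For the transport term of a kinetic system, (4.2) reads $\int_0^1\psi_2(r)^2r^{-5/3}dr<\infty$. The next result shows that this condition cannot be weakened.

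**Theorem 4.2.** Let $\psi$ be increasing and concave, with $\psi(0)=0$ and $\int_0^1\psi(r)^2r^{-5/3}dr=\infty$. There is $b:\mathbb R^2\times\mathscr P_2\to\mathbb R$, with $\sup_\mu\|b(\cdot,\mu)\|_{C_b^2}\le\frac12$, such that the system
$$dX_t^{(1)}=dW_t,\qquad dX_t^{(2)}=\big\{X_t^{(1)}+b(X_t,\mathscr L_{X_t})\big\}dt$$
satisfies (C) with $\psi_1=0$ and $\psi_2=C\psi$, except for (4.2), and
$$\sup_{\mu\ne\nu}\frac{\operatorname{Ent}(P_1^*\mu|P_1^*\nu)}{\mathbb W_2(\mu,\nu)^2}=\infty.$$

*Proof.* (a) Put $c_j=2^j\psi(8^{-j})$ and $\Sigma_k=\sum_{j=1}^kc_j^2$. The divergence of the integral implies $\Sigma_k\to\infty$.

Let $\tau=1-s$ and $\ell_s(x)=x_2+\tau x_1$. Take a nonzero $\chi\in C_c^\infty((\frac14,1);[0,1])$, and $\chi_0\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near $0$. For $R\ge1$, define
$$\beta^k(s,x)=\chi_0(x_1/R)\sum_{j=1}^k\chi(4^j\tau)\,\psi(8^{-j})\cos(8^j\ell_s(x)),\qquad f(x)=\sum_{j=1}^kc_j\sin(8^jx_2).$$
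The summands of $\beta^k$ have disjoint supports in time. By concavity, $\|\beta^k\|_\infty\le\psi(1)$ and $\omega(\beta^k,r)\le C\psi(r)$ for $r\le1$, uniformly in $k$ and $R$.

Let $\rho^\eta$ be the law at time $1$ of the solution of
$$dX^{(1)}=dW,\qquad dX^{(2)}=\{X^{(1)}+\eta\beta^k(s,X)\}\,ds,\qquad X_0=(\eta,0).$$
For $\eta=0$ the process is centered Gaussian, and
$$\phi_s=P_{s,1}f=\sum_{j=1}^kc_je^{-64^j\tau^3/6}\sin(8^j\ell_s).$$
As in (3.10),
$$\Gamma:=\partial_\eta\rho^\eta(f)\big|_{\eta=0}=\partial_1\phi_0(0)+\mathbb E\int_0^1(\beta^k\partial_2\phi_s)(X_s)\,ds.$$
The first term is nonnegative. For a centered Gaussian $Z$, the expectation $\mathbb E[\cos(8^jZ)\cos(8^lZ)]$ is nonnegative, and it is at least $\frac12$ when $j=l$. Keeping only the diagonal terms, we find
$$\lim_{R\to\infty}\Gamma\ge c\sum_{j=1}^k\psi(8^{-j})\,c_j\,8^j4^{-j}=c\Sigma_k.$$
Here and below $c>0$ is independent of $k$. Fix $R=R_k$ such that $\Gamma\ge c\Sigma_k/2$.

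Under $\rho^0$, the variable $x_2$ is centered Gaussian with variance $1/3$. Hence $\rho^0(f)=0$, and
$$\rho^0(f^2)\le\sum_{j,l}c_jc_le^{-(8^j-8^l)^2/6}\le C\Sigma_k.$$
Use (1.1) with the test function $e^{\lambda\eta f}$, and then optimize in $\lambda$. This gives
$$\liminf_{\eta\downarrow0}\eta^{-2}\operatorname{Ent}(\rho^\eta|\rho^0)\ge\frac{\Gamma^2}{2\rho^0(f^2)}\ge c\Sigma_k.\tag{4.3}$$

(b) Choose $0<\eta_k\le\eta_{k-1}/2$ so small that $\eta_k\|\beta^k\|_{C_b^2(\mathbb R\times\mathbb R^2)}\le\frac12$, and that the quotient in (4.3) at $\eta=\eta_k$ is at least $c\Sigma_k/2$.

Let $\beta(s,x,\eta)$ equal $\eta_k\beta^k(s,x)$ at $\eta=\eta_k$, and be affine in $\eta$ between these points. Let it vanish for $\eta\le0$ and be constant in $\eta\ge\eta_1$. Then its $\eta$-derivative is bounded and has spatial modulus at most $C\psi$. Define
$$b(x,\mu)=\beta\big(\operatorname{Var}_\mu(x_1),\,x,\,\mu(x_1)\big).$$
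The maps $\mu\mapsto\mu(x_1)$ and $\mu\mapsto\operatorname{Var}_\mu(x_1)\wedge1$ are Lipschitz in $\mathbb W_2$. Also, $\beta$ vanishes for $s\ge1$, $|\partial_s\beta|$ and $|\nabla\partial_s\beta|$ are at most $\frac12$, and $r\le\psi(r)/\psi(1)$ for $r\le1$. So $b$ has the stated regularity.

Started from $\mu=\delta_{(\eta_k,0)}$, the first component has mean $\eta_k$ and variance $s$ at time $s$. Thus $P_1^*\mu$ is the law $\rho^{\eta_k}$ of part (a). Likewise $P_1^*\delta_0=\rho^0$. Since $\mathbb W_2(\mu,\delta_0)=\eta_k$ and $\Sigma_k\to\infty$, the supremum is infinite. ∎

**Example 4.3 (Kinetic equation with mean field transport).** Let $d_1=d_2=d$, and let $V\in C^2(\mathbb R^d)$ satisfy $cI\le\nabla^2V\le CI$. Let $F_1(x,\mu)$ be Lipschitz, and put
$$F_2(x,\mu)=\nabla V(x_1)+\int U(x,z)\,\mu(dz),\qquad a(x,\mu)=I+\int A(x,z)\,\mu(dz).$$
Here $U,A\in C_b^2$, $A$ is symmetric and nonnegative definite, and $\|\nabla_{x_1}U\|_\infty<c$. Then (C) holds with $B_2=I$ and $\psi_1(r)=\psi_2(r)=Cr$. So the laws of (4.1), which solve
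$$\partial_t\mu_t=\operatorname{div}_1\operatorname{div}_1\big(a(\cdot,\mu_t)\mu_t\big)-\operatorname{div}\big(F(\cdot,\mu_t)\mu_t\big),$$
satisfy (1.3) with the optimal exponent $\kappa=3$.

## References

[ACZ] J. M. Altschuler, S. Chewi, M. S. Zhang, *Shifted composition IV: toward ballistic acceleration for log-concave sampling*, arXiv:2506.23062.

[ATW] M. Arnaudon, A. Thalmaier, F.-Y. Wang, *Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below*, Bull. Sci. Math. 130 (2006).

[BRS] V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, *Distances between transition probabilities of diffusions and applications to nonlinear Fokker–Planck–Kolmogorov equations*, J. Funct. Anal. 271 (2016).

[CM] P.-E. Chaudru de Raynal, S. Menozzi, *Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result*, Trans. Amer. Math. Soc. 375 (2022).

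[DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[DM] F. Delarue, S. Menozzi, *Density estimates for a random noise propagating through a chain of differential equations*, J. Funct. Anal. 259 (2010).

[F] H. Föllmer, *An entropy approach to the time reversal of diffusion processes*, Lect. Notes Control Inf. Sci. 69 (1985).

[GW] A. Guillin, F.-Y. Wang, *Degenerate Fokker–Planck equations: Bismut formula, gradient estimate and Harnack inequality*, J. Differential Equations 253 (2012).

[HN] A. Habring, L. Nagler, *Reverse transportation and Harnack inequalities for underdamped Langevin in the non-convex setting*, arXiv:2611.02020.

[HW] X. Huang, F.-Y. Wang, *Regularities and exponential ergodicity in entropy for SDEs driven by distribution dependent noise*, arXiv:2209.14619.

[K] A. Kozhina, *Stability of densities for perturbed degenerate diffusions*, arXiv:1602.04770.

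[L] K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).

[QRW] Z. Qian, P. Ren, F.-Y. Wang, *Entropy estimate for degenerate SDEs with applications to nonlinear kinetic Fokker–Planck equations*, arXiv:2308.16373.

[RW] P. Ren, F.-Y. Wang, *Bi-coupling method and applications*, arXiv:2302.13500.

[T] D. Trevisan, *Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients*, Electron. J. Probab. 21 (2016).

[V] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009).

[WS] W. H. Wong, X. Shen, *Probability inequalities for likelihood ratios and convergence rates of sieve MLEs*, Ann. Statist. 23 (1995).

[WZ] F.-Y. Wang, X. Zhang, *Derivative formula and applications for degenerate diffusion semigroups*, J. Math. Pures Appl. 99 (2013).
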